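\documentclass{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{construction}[thm]{Construction}
\newtheorem{claim}[thm]{Claim}

\newcommand{\exc}{\operatorname{ex}^{\mathrm{conn}}_r(n,\mathcal{BP}_k)}

\title{The connected Tur\'an number of Berge paths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\exc$ be the largest size of a connected $r$-uniform hypergraph on $n$ vertices in which every Berge path has fewer than $k$ vertices. Li and Luo recently proved that this number equals $n-(k-3)+\binom{k-3}{r}$ when $r\geq 3$, $r+3\leq k\leq 2r+1$, and $n$ is at least an explicit threshold.

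We give a short proof of their theorem with the same threshold. We delete a longest cycle from the incidence graph and count children in a suitably rooted depth-first forest of what remains. The proof uses no earlier theorem on graphs or hypergraphs.
\end{abstract}

\section{Introduction}

The study of Tur\'an numbers of paths begins with the following theorem.

\begin{thm}[Erd\H{o}s--Gallai~\cite{EG}]
Let $k\geq 2$. An $n$-vertex graph with no path on $k$ vertices has at most $(k-2)n/2$ edges.
\end{thm}

Equality requires every component to be a clique on $k-1$ vertices, so one expects a smaller bound for connected graphs. The best such bound was found by Kopylov~\cite{K}. This paper concerns the corresponding problem for hypergraphs.

\subsection{Berge paths in hypergraphs}

An {\em $r$-uniform hypergraph} $H$ consists of a finite vertex set $V(H)$ and a set $E(H)$ of $r$-subsets of $V(H)$, called edges. In particular, no edge is repeated. A {\em Berge path} on $k$ vertices is a sequence $v_1,e_1,v_2,\ldots,e_{k-1},v_k$ of distinct vertices and distinct edges with $\{v_i,v_{i+1}\}\subseteq e_i$ for each $i<k$. For $k\geq 2$, adding a further edge that contains $v_k$ and $v_1$ gives a {\em Berge cycle} of length $k$. We call $H$ {\em connected} if any two vertices are joined by a Berge path. We write $\exc$ for the largest number of edges in a connected $r$-uniform hypergraph on $n$ vertices with no Berge path on $k$ vertices.

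Gy\H{o}ri, Katona, and Lemons~\cite{GKL} extended the Erd\H{o}s--Gallai Theorem to Berge paths, apart from one case that was settled by Davoodi, Gy\H{o}ri, Methuku, and Tompkins~\cite{DGMT}. For connected hypergraphs and large $n$, the answer depends on how $k$ compares with $r$. Zhang, Broersma, Gy\H{o}ri, Tompkins, and Wang~\cite{ZBGTW} treated short paths, ending with the following case.

\begin{thm}[Zhang, Broersma, Gy\H{o}ri, Tompkins, Wang~\cite{ZBGTW}]
If $r\geq 3$, $k=r+2$, and $n$ is large enough, then $\exc=n-r+1$.
\end{thm}

Long paths were treated by F\"uredi, Kostochka, and Luo~\cite{FKL} and by Gy\H{o}ri, Salia, and Zamora~\cite{GSZ}. The range of their results was later widened as follows.

\begin{thm}[Zhao, Gerbner, Zhou~\cite{ZGZ}]
If $k\geq 2r+2\geq 8$ and $n$ is large enough, then
\[\exc=\binom{\lfloor k/2\rfloor-1}{r-1}\left(n-\lceil k/2\rceil\right)+\binom{\lceil k/2\rceil}{r}.\]
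\end{thm}

For Berge cycles, see~\cite{EGMSTZ, FKL, GLSZ}. Cycles in $2$-connected hypergraphs are also the subject of the recent preprint~\cite{Z}, which we have not consulted.

\section{Main Theorem and proof discussion}

Li and Luo~\cite{LL} closed the gap between the last two theorems, and thereby proved a conjecture from~\cite{ZBGTW}. Our aim is a simpler proof of their result.

\begin{thm}[Li, Luo~\cite{LL}]\label{thm:main}
Let $r\geq 3$ and $r+3\leq k\leq 2r+1$. If $n\geq n_0=\max\{(r-1)^2,\ k-3+2\binom{k-3}{r-1}\}$, then
\[\exc=n-(k-3)+\binom{k-3}{r}.\]
\end{thm}

The condition $r\geq 3$ is implicit in~\cite{LL} and cannot be dropped. For $r=2$ and $k=5$ the formula gives $n-1$, while a star with one extra edge has $n$ edges and no path on $5$ vertices.

The lower bound comes from the same construction as in~\cite{LL}.

\begin{construction}\label{con:lower}
Take all $r$-subsets of a set $A$ of $k-3$ vertices. For each of the other $n-(k-3)$ vertices $v$, add one edge consisting of $v$ and $r-1$ vertices of $A$.
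\end{construction}

This hypergraph is connected. An interior vertex of a Berge path lies in two edges and hence in $A$, so every Berge path has at most $k-1$ vertices.

\subsection{Proof outline}

Like Li and Luo, we fix a longest Berge cycle $C$, of length $\ell$, and study the components that remain when $C$ is deleted. The main step is to show that each of them, other than an edge lying inside $V(C)$, has at least as many vertices as edges. In~\cite{LL} this step involves pruning blocks, Menger's Theorem, an analysis of block trees, and an extremal theorem for multi-hypergraphs from~\cite{GLSZ}.

We instead take a depth-first tree of each component, {\em rooted at an edge with the most vertices on $C$}. For $\ell>r$, a comparison of a leaf with the root shows that every edge has a child (Claim~\ref{cla:child}), and the inequality follows. This settles the theorem when $r<\ell\leq k-3$.

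When $\ell=k-2$ the same claim leaves at most one edge in each component. We then use the final count of~\cite{LL}, but reach it by two applications of one lemma, with no exceptional values of $r$. The case $\ell\leq r$ arises only for $k=r+3$. It is handled with the same trees in the Appendix.

\subsection{Tools and Lemmas}

The {\em incidence graph} $I$ of $H$ is the bipartite graph on $V(H)\cup E(H)$ in which each edge of $H$ is adjacent to its $r$ vertices. We call the elements of $I$ {\em nodes}, and keep the words vertex and edge for those of $H$. A path in $I$ through $k$ vertices contains a Berge path on $k$ vertices, and the cycles of $I$ are the Berge cycles of $H$. The length of a cycle of $I$ always means its length as a Berge cycle.

Call a spanning tree of a connected graph, with a prescribed root, {\em deep} if the sum of the depths of its nodes is as large as possible. Such a tree has the familiar property of depth-first search trees.

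\begin{lem}\label{lem:deep}
If $T$ is a deep tree of $G$ and $x,y$ are adjacent in $G$, then one of $x,y$ is an ancestor of the other in $T$.
\end{lem}

\begin{proof}
Suppose not, and let $x$ be at least as deep as $y$. Making $y$ a child of $x$ increases the depth of $y$ and of its descendants, and changes no other depth.
\end{proof}

The next count is a simplified form of~\cite[Lemma 2.6]{LL}.

\begin{lem}\label{lem:arcs}
Let $q,s\geq 1$, and let $X\neq Y$ be two $q$-subsets of $\ell$ cyclically ordered points. If $\ell<2(q+s)$, then there are distinct $x\in X$ and $y\in Y$ at cyclic distance at most $s$.
\end{lem}

\begin{proof}
Suppose not, and let $z=|X\cap Y|$. The points of $X\cup Y$ cut the cycle into $2q-z$ arcs, which we orient clockwise. The $z$ arcs starting in $X\cap Y$ have length at least $s+1$. Since $X-Y$ and $Y-X$ are nonempty, some arc leads from $X-Y$ to $Y$, and some arc leads from $Y-X$ to $X$. These two arcs also have length at least $s+1$. Hence $\ell\geq (2q-z)+s(z+2)\geq 2(q+s)$.
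\end{proof}

Finally we need two bounds that produce a cycle. Part (a) is due to Ergemlidze, Gy\H{o}ri, Methuku, Salia, Tompkins, and Zamora~\cite{EGMSTZ}, whose proof also exchanges edges at the end of a path. Much more precise results of type (b) appear in~\cite{GLSZ}.

\begin{lem}\label{lem:short}
Let $r\geq 3$, and let $H$ be an $r$-uniform hypergraph with $n$ vertices and $m\geq 1$ edges.
\begin{enumerate}[(a)]
\item If $H$ is connected and has no Berge cycle longer than $r$, then $m\leq n-1$.
\item If $H$ has no Berge cycle longer than $2$, then $m\leq n-r+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a deep tree of $I$ rooted at a vertex. It is enough to show that every edge has a child. Suppose an edge $g$ is a leaf, and let $u_1,f_1,\ldots,u_{s-1},f_{s-1},u_s,g$ be the path to it from the root. By Lemma~\ref{lem:deep}, $g\subseteq\{u_1,\ldots,u_s\}$. As no cycle is longer than $r$, we get $g=\{u_{s-r+1},\ldots,u_s\}$.

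Detach $f_{s-1}$ from $u_{s-1}$ and attach $g$ to $u_{s-1}$ instead, so that the path now ends with $u_{s-1},g,u_s,f_{s-1}$. Then $g$ and $f_{s-1}$ exchange depths, any child of $f_{s-1}$ other than $u_s$ becomes deeper, and no other node rises. By maximality there is no such child, and the new tree is again deep. It has $f_{s-1}$ as a leaf, so $f_{s-1}=\{u_{s-r+1},\ldots,u_s\}=g$, a contradiction.

(b) The case $m=1$ is trivial. By induction it suffices to find a vertex that lies in exactly one edge, and to delete both. Among the paths in $I$ that begin and end with an edge, take a longest one, $f_0,u_1,f_1,\ldots,u_s,f_s$. If $s=0$, the edges are pairwise disjoint. Otherwise pick $x\in f_0-f_1$. Then $x\notin\{u_1,u_2\}$, and there would be a cycle longer than $2$ if $x=u_i$ with $i\geq 3$, or if $x\in f_i$ with $i\geq 2$. So $x$ is not on the path, and by maximality it lies in no edge off the path. Thus $x$ lies only in $f_0$.
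\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In view of Construction~\ref{con:lower}, only the upper bound remains. Put $\varphi(x)=\binom{x}{r}-x$. This function is nondecreasing on the integers $x\geq r$, with $\varphi(r)=1-r$ and $\varphi(r+1)=0$. Suppose that $H$ is a connected $r$-uniform hypergraph with $n\geq n_0$ vertices, $m$ edges, and no Berge path on $k$ vertices, and that
\begin{equation}\label{eq:many}
m-n>\varphi(k-3).
\end{equation}
By Lemma~\ref{lem:short}(b), $H$ has a longest Berge cycle $C=v_1,e_1,\ldots,v_\ell,e_\ell,v_1$ with $\ell\geq 3$. Indices are taken modulo $\ell$. Let $W=\{v_1,\ldots,v_\ell\}$, and measure distances in $W$ in this cyclic order. An edge other than $e_1,\ldots,e_\ell$ is {\em outer}, and an outer edge contained in $W$ is a {\em chord}.

Let $I-C$ be obtained from $I$ by deleting the $2\ell$ nodes of $C$. A {\em tail} is a path in $I-C$ with an end adjacent to a node of $C$. We can follow a tail to $C$ and then go once around $C$, so
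\begin{equation}\label{eq:tail}
\mbox{every tail contains at most $k-1-\ell$ vertices.}
\end{equation}
Clearly $\ell<k\leq n$. Hence some vertex lies outside $W$, and by connectivity it lies on a tail. Therefore $\ell\leq k-2\leq 2r-1$.

Suppose a path in $I-C$ joins two edges $f,g$ and contains $s\geq 1$ vertices. Then
\begin{equation}\label{eq:far}
\mbox{any distinct $x\in f\cap W$ and $y\in g\cap W$ are at distance at least $s+1$.}
\end{equation}
Indeed, an arc of length at most $s$ between $x$ and $y$ has fewer than $s$ interior vertices, and replacing it by the path would lengthen $C$.

We now root each component $K$ of $I-C$. If some edge of $K$ meets $W$, the root is an edge $f$ of $K$ with $|f\cap W|$ as large as possible. Otherwise, by connectivity, some vertex of $K$ lies in an edge of $C$, and we take such a vertex as the root. Fix a deep tree of each component with this root. The {\em root path} of a node is the path to it from the root of its tree. Every root path is a tail.

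If $\ell\leq r$, then Lemma~\ref{lem:short}(a) and~\eqref{eq:many} force $k=r+3$. We rule out this case in the Appendix. For the rest of this section, $\ell\geq r+1$.

\begin{claim}\label{cla:child}
Every outer edge other than a chord has a child.
\end{claim}

\begin{proof}
Suppose such an edge $g$ has no child. Let $u_1,\ldots,u_s$ be the vertices of its root path, in order, and put $Y=g\cap W$ and $q=|Y|$. By Lemma~\ref{lem:deep}, $g\subseteq Y\cup\{u_1,\ldots,u_s\}$, so $s\geq 1$ and $q+s\geq r$. By~\eqref{eq:tail}, $s\leq 2r-\ell\leq r-1$, so $q\geq 1$. Hence the root is an edge $f\neq g$ with $|f\cap W|\geq q$.

If $f\cap W\neq Y$, then $f\cap W$ has a $q$-subset $X\neq Y$. Since $\ell<2r\leq 2(q+s)$, Lemma~\ref{lem:arcs} contradicts~\eqref{eq:far}. So $f\cap W=Y$. Moreover $s\geq 2$, as otherwise $f=Y\cup\{u_1\}=g$.

There is a tail with at least $r-q+1$ vertices. If $s>r-q$, the root path is one. If $s=r-q$, then $g=Y\cup\{u_1,\ldots,u_s\}$, and we pick $u_0\in f-g$ and take the path $g,u_s,\ldots,u_1,f,u_0$. Now~\eqref{eq:tail} gives $\ell\leq r+q-1$, and in particular $q\geq 2$. But by~\eqref{eq:far} the vertices of $Y$ are pairwise at distance at least $s+1$, so
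\[\ell\geq q(s+1)\geq (q+s)+q\geq r+q,\]
a contradiction.
\end{proof}

\begin{claim}\label{cla:chords}
We may assume that there are at most $\varphi(\ell)$ chords.
\end{claim}

\begin{proof}
The $\ell$ sets $S_i=\{v_i,\ldots,v_{i+r-1}\}$ are distinct, since $\ell>r$. Everything so far holds for any longest cycle, so we may choose $C$ with $e_i=S_i$ for as many $i$ as possible. Then no $S_i$ is a chord, because it could replace $e_i$.
\end{proof}

By Claim~\ref{cla:child}, at most $n-\ell$ outer edges are not chords. Thus $m\leq \ell+\varphi(\ell)+(n-\ell)=n+\varphi(\ell)$, and~\eqref{eq:many} forces $\ell=k-2$.

Now every tail has at most one vertex. An outer edge that is not a root would have both a parent and a child, giving a tail with two vertices. So every outer edge is a root, and therefore the sets $f-W$, for outer edges $f$, are pairwise disjoint.

\begin{claim}\label{cla:one}
At most one outer edge has exactly one vertex outside $W$.
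\end{claim}

\begin{proof}
Suppose $f=X\cup\{u\}$ and $f'=Y\cup\{u'\}$ are two such edges, where $X,Y\subseteq W$. We have $u\neq u'$. No vertex of $X$ is at distance $1$ from a vertex of $Y$, since otherwise we could go from $u$ through $f$, the long way around $C$, and through $f'$ to $u'$, visiting $\ell+2=k$ vertices. By Lemma~\ref{lem:arcs} with $q=r-1$ and $s=1$, it follows that $X=Y$.

Thus $X$ cuts the cycle into $r-1$ arcs of length at least $2$. As $3(r-1)>2r-1\geq \ell$, one of them has length exactly $2$. We may assume $v_1,v_{\ell-1}\in X$.

If $e_\ell$ contained a vertex $z\notin W$, say with $z\neq u$, then $u,f,v_1,e_1,\ldots,v_\ell,e_\ell,z$ would have $k$ vertices. So $e_\ell\subseteq W$, and by symmetry $e_{\ell-1}\subseteq W$. Apply Lemma~\ref{lem:arcs} again, now to the distinct $(r-1)$-sets $e_{\ell-1}-\{v_\ell\}$ and $e_\ell-\{v_\ell\}$. It gives an index $1\leq i\leq \ell-2$ such that one of these sets contains $v_i$ and the other contains $v_{i+1}$. In the Berge path
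\[u,f,v_1,e_1,\ldots,e_{\ell-2},v_{\ell-1},f',u'\]
we can therefore replace $e_i$ by $e_{\ell-1},v_\ell,e_\ell$ or by its reverse. The result has $k$ vertices, a contradiction.
\end{proof}

Consequently at most $(n-\ell+1)/2$ outer edges are not chords. By Claim~\ref{cla:chords} and since $n\geq k-3+2\binom{k-3}{r-1}$,
\[m\leq\binom{k-2}{r}+\frac{n-(k-3)}{2}=\binom{k-3}{r}+\binom{k-3}{r-1}+\frac{n-(k-3)}{2}\leq\binom{k-3}{r}+n-(k-3).\]
This contradicts~\eqref{eq:many} and, together with the Appendix, proves Theorem~\ref{thm:main}. \qed

\section{Concluding Remarks}

Section 3 uses the assumption $n\geq n_0$, as opposed to $n\geq k$, only in its last inequality. So for $r+4\leq k\leq 2r+1$ and every $n\geq k$ it shows that
\[\exc\leq\max\left\{n-(k-3)+\binom{k-3}{r},\ \binom{k-2}{r}+\frac{n-(k-3)}{2}\right\}.\]
Some second term is needed for small $n$. Take all $r$-subsets of a set of $k-2$ vertices, and attach at one of these vertices edges that are otherwise disjoint from the set and from each other. There is no Berge path on $k$ vertices, and the number of edges is $\binom{k-2}{r}+\frac{n-(k-2)}{r-1}$.

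\medskip
{\bf Question}: For $r+3\leq k\leq 2r+1$, what is the least $n$ from which the formula of Theorem~\ref{thm:main} holds?

\bigskip
{\bf AI Disclosure}: The proof and the text of this paper were produced by an AI system.

\section{Appendix: The case $k=r+3$ and $\ell\leq r$}

We keep the notation and the trees of Section 3. Here $3\leq\ell\leq r$, $n_0=\max\{(r-1)^2,3r\}$, and~\eqref{eq:many} reads
\begin{equation}\label{eq:gap}
n-m\leq r-2.
\end{equation}
The only possible chord is the set $W$ itself. We choose the longest cycle $C$ to have a chord if possible.

\begin{claim}\label{cla:edges}
Every tail contains at most $r+1-\ell$ edges.
\end{claim}

\begin{proof}
Otherwise a tail and $C$ together give a path $f_0,u_1,f_1,\ldots,u_{r+1},f_{r+1}$ in $I$ through $r+2$ edges. If all vertices of $f_0$ are on this path, then $f_0=\{u_1,\ldots,u_r\}$, because no cycle is longer than $r$. In that case $f_0$ and $f_1$ can exchange places, and $f_1\neq f_0$. So we may assume that $f_0$ has a vertex off the path, and likewise that $f_{r+1}$ does. These vertices yield a Berge path on $r+3$ vertices if they differ, and a cycle of length $r+2$ if they coincide.
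\end{proof}

Call an outer edge {\em heavy} if it has at least $r-1$ vertices in $W$. A heavy edge misses at most one vertex of $W$. Call an outer edge {\em terminal} if none of its descendants is an edge. By Lemma~\ref{lem:deep}, each vertex of a terminal edge is in $W$, or is an ancestor of that edge, or is a child of it.

\begin{claim}\label{cla:two}
A terminal edge $g$ has at least two children, unless it is a heavy root.
\end{claim}

\begin{proof}
If $g$ is a root, its children are the vertices of $g-W$, and the claim is clear. Otherwise we bound the number of vertices on its root path by Claim~\ref{cla:edges}. If the root is a vertex, this number is at most $r+1-\ell$ and $g\cap W=\emptyset$, so $g$ has at least $\ell-1\geq 2$ children. If the root is an edge, this number is at most $r-\ell$. The root then contains some $v_i$, so $v_{i-1},v_{i+1}\notin g$ by~\eqref{eq:far}. Hence $g$ has at least $r-(r-\ell)-(\ell-2)=2$ children.
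\end{proof}

For a component $K$ of $I-C$, let $\sigma(K)$ be its number of vertices minus its number of edges. Then $n-m=\sum_K\sigma(K)$. A chord is a component with $\sigma=-1$. By Claim~\ref{cla:two} every other outer edge has a child, so every other component has $\sigma\geq 0$. Moreover, if $K$ has no heavy edge, then $\sigma(K)$ is at least the number of terminal edges in $K$. As $K$ either has a terminal edge or is a single vertex, this also gives $\sigma(K)\geq 1$.

\medskip
{\bf Case 1}: There is no heavy edge. Then by~\eqref{eq:gap} there are at most $r-2$ terminal edges. Their root paths cover all outer edges, so Claim~\ref{cla:edges} and $\ell\geq 3$ give
\[m\leq\ell+(r-2)(r+1-\ell)\leq 3+(r-2)^2.\]
Thus $n\leq m+r-2\leq r^2-3r+5$. This is less than $3r$ for $r\in\{3,4\}$ and less than $(r-1)^2$ for $r\geq 5$, contradicting $n\geq n_0$.

\medskip
{\bf Case 2}: There is a heavy edge $f$. We first arrange that $e_i\neq W$ whenever $v_i\in f$. If $W$ is a chord, take $f=W$. If $W=e_h$ for some $h$, then $f$ misses $v_h$ or $v_{h+1}$, since otherwise replacing $e_h$ by $f$ would give a longest cycle with a chord. Reversing $C$ if necessary, we may assume $v_h\notin f$.

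For each $v_i\in f$ we can now pick a vertex $a_i\in e_i-W$. Let $K_i$ be the component of $I-C$ containing $a_i$. It has no heavy edge. Indeed, such an edge would contain $v_i$ or $v_{i+1}$, and a path to it from $a_i$ could be inserted into $C$ between $e_i$ and that vertex. Therefore $\sigma(K_i)\geq 1$ and $f\notin K_i$.

The components $K_i$ are distinct, by the crossing argument of Chv\'atal and Erd\H{o}s~\cite{CE}, which is also used at this point in~\cite{LL}. If $i\neq j$ and $P$ is a path from $a_i$ to $a_j$ in $K_i=K_j$, then
\[v_i,f,v_j,e_{j-1},\ldots,v_{i+1},e_i,P,e_j,v_{j+1},\ldots,e_{i-1},v_i\]
is a cycle longer than $C$.

If there is no chord, we obtain $n-m\geq|f\cap W|\geq r-1$. If there is one, then $f=W$ and $n-m\geq|f|-1=r-1$. Either way this contradicts~\eqref{eq:gap}. \qed

\end{document}
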